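\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{fact}{Fact}

\newcommand{\G}{{\mathcal G}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Wigner's theorem with a single relation]{Wigner's theorem for Hilbert Grassmannians\\ with a single relation preserved in one direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\le d\le k$. We study transformations of the Grassmannian of $k$-dimensional subspaces of a complex Hilbert space $H$ which send compatible pairs with $(k-d)$-dimensional intersection to pairs of the same kind. Nothing else is assumed. If $2k<\dim H<\infty$, then every such transformation is induced by a unitary or anti-unitary operator. In particular, this holds for transformations preserving only orthogonality or only ortho-adjacency. We also settle the case $\dim H=2k$, which confirms a conjecture of Pankov, Petelczyc and \.Zynel, and the infinite-dimensional case for $d<k$.
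\end{abstract}

\maketitle

\section{Introduction}
Let $H$ be a complex Hilbert space with $\dim H\ge 3$, and let $\G_k(H)$ be the set of its $k$-dimensional subspaces. We write $P_X$ for the projection onto a subspace $X$. Passing to orthogonal complements if necessary, we always suppose that $\dim H\ge 2k$.

Wigner's theorem describes the transformations of $\G_1(H)$ which preserve the transition probability $\Tr(P_XP_Y)$: they come from linear or conjugate-linear isometries. Moln\'ar \cite{Molnar} extended it to transformations of $\G_k(H)$ preserving all principal angles, and Geh\'er \cite{Geher} showed that the single number $\Tr(P_XP_Y)$ is enough. For bijections, one needs less. By Uhlhorn \cite{Uhlhorn} ($k=1$), Gy\H{o}ry \cite{Gyory} and \v{S}emrl \cite{Semrl}, if $\dim H>2k$, then a bijection preserving orthogonality in both directions is induced by a unitary or anti-unitary operator.

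Pankov \cite{Pankov1} considered relations preserved in one direction only. His main theorem says that, for $\dim H>2k>2$, an orthogonality preserving transformation of $\G_k(H)$ is induced by a linear or conjugate-linear isometry if it also preserves adjacency, or if it is injective and also preserves ortho-adjacency. For $\dim H=2k$ he needed adjacency to be preserved in both directions. Pankov and Vetterlein \cite{PV} removed the injectivity from this theorem, but kept the two relations.

The following is known about a single relation. Suppose that $2k<\dim H<\infty$, and write $\dim H=mk+i$ with $0\le i<k$. Orthogonality preserving transformations are induced by unitary or anti-unitary operators if $k=1$ \cite{PV} (see also \cite{Semrl2}). For $k>1$ this was proved in \cite{Pankov2} for injective transformations, provided that $i\le 3$ or $m\ge i+1$. Pankov, Petelczyc and \.Zynel \cite{PPZ} described the bijections preserving ortho-adjacency in both directions, except when $\dim H=2k=4$. For that case they stated a conjecture.

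Orthogonality and ortho-adjacency are the two extreme ones among the $k$ relative positions of distinct compatible elements of $\G_k(H)$. We show that, for $2k<\dim H<\infty$, any one of these $k$ relations, preserved in one direction by an arbitrary transformation, characterizes unitary and anti-unitary operators. We also determine what happens for $\dim H=2k$ and, for all the relations other than orthogonality, in infinite dimension.

The finite-dimensional proof begins with the least eigenspace of a generalized Johnson graph. The use of least eigenspaces to control homomorphisms of finite graphs is due to others: see Lov\'asz \cite{Lovasz}, Godsil, Roberson, Rooney, \v{S}\'amal and Varvitsiotis \cite{GRRSV}, and, for a version with projections, \cite{CHJKM}. We combine it with Gleason's theorem, which entered this circle of problems in \cite{PV,Semrl2}, to obtain continuity. The transformation is then identified by comparing Wirtinger's inequality on circles with Enflo's inequality \cite{Enflo} on cubes.

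\section{Results}
Subspaces $X,Y$ are {\it compatible} if $P_XP_Y=P_YP_X$. For $1\le d\le k$, let $R_d$ be the set of all compatible pairs of elements of $\G_k(H)$ whose intersection is $(k-d)$-dimensional. Equivalently, $d$ of the principal angles are $\pi/2$ and the others are zero. Thus $R_k$ is orthogonality, and $R_1$ is called {\it ortho-adjacency}. Two elements of $\G_k(H)$, compatible or not, are {\it adjacent} if their intersection is $(k-1)$-dimensional.

A transformation $f$ of $\G_k(H)$ {\it preserves} a relation $R$ if
$$(X,Y)\in R\;\Longrightarrow\;(f(X),f(Y))\in R.$$
We call $f$ {\it standard} if there is a linear or conjugate-linear isometry $U:H\to H$ such that either $f(X)=U(X)$ for all $X$, or $\dim H=2k$ and $f(X)=U(X)^{\perp}$ for all $X$.

\begin{theorem}\label{thm1}
Suppose that $\dim H=n$ is finite, $1\le d\le k$, and $f$ is a transformation of $\G_k(H)$ preserving $R_d$.
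\begin{enumerate}
\item[(1)] If $n>2k$, then $f$ is induced by a unitary or anti-unitary operator.
\item[(2)] If $n=2k$ and $d\notin\{k/2,k\}$, then $f$ is standard.
\item[(3)] If $n=2k$ and $d=k/2$, then there is a unitary or anti-unitary operator $U$ such that $f(X)\in\{U(X),U(X)^{\perp}\}$ for every $X\in\G_k(H)$.
\end{enumerate}
\end{theorem}

All the transformations listed here do preserve $R_d$; in (3) the choice can be made independently for each $X$. In the one remaining case, $n=2k$ and $d=k$, the hypothesis says just that $f(X^\perp)=f(X)^\perp$. So Theorem \ref{thm1} completes the classification in finite dimension. Part (1) with $d=k$ removes both the injectivity and the restrictions on the dimension from \cite[Theorem 1]{Pankov2}. Part (3) with $k=2$ proves the conjecture in \cite[Example 1]{PPZ}, without assuming that $f$ is a graph automorphism.

\begin{theorem}\label{thm2}
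Suppose that $H$ is infinite-dimensional, $1\le d<k$, and $f$ is a transformation of $\G_k(H)$ preserving $R_d$. Then exactly one of the following holds:
\begin{enumerate}
\item[(1)] $f$ is induced by a linear or conjugate-linear isometry;
\item[(2)] some $(k-d)$-dimensional subspace is contained in $f(X)$ for all $X\in\G_k(H)$.
\end{enumerate}
\end{theorem}

\begin{rem}{\rm
The second possibility occurs, even for continuous injections. Take $S\in\G_{k-d}(H)$, identify $S^\perp$ with $\wedge^kH\otimes{\mathbb C}^d$, and put
$$f(X)=S\oplus(\wedge^kX\otimes{\mathbb C}^d).$$
If $X,Y$ are distinct and compatible, then $\wedge^kX\perp\wedge^kY$, and so $(f(X),f(Y))\in R_d$. For $d=k>1$ this transformation preserves orthogonality and is not standard. For $k=1$ see the example in \cite{Semrl}. Hence Theorem \ref{thm1}(1) fails in infinite dimension for every $d$.
}\end{rem}

Our first corollary contains the main theorem of \cite{Pankov1} and extends its adjacency case to $\dim H=2k$. The second says exactly what has to be added to orthogonality in infinite dimension. It strengthens \cite[Corollary 1]{Pankov2}, where $f$ is injective and a suitable decomposition is required for every orthogonal pair.

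\begin{cor}\label{cor1}
Let $\dim H\ge 2k>2$. An orthogonality preserving transformation of $\G_k(H)$ is standard if it also preserves adjacency. The same holds if it also preserves some $R_d$ with $d<k$, unless $\dim H=2k=4d$.
\end{cor}

\begin{cor}\label{cor2}
Let $H$ be infinite-dimensional, let $f$ be an orthogonality preserving transformation of $\G_k(H)$, and let $K$ be the closed span of all $f(X)$. Then $f$ is induced by a linear or conjugate-linear isometry if and only if there is at least one orthogonal decomposition $H=\bigoplus X_i$ with $X_i\in\G_k(H)$ such that $K=\bigoplus f(X_i)$.
\end{cor}

For $k=1$, Theorem \ref{thm1} is \cite[Theorem 1]{PV}. We therefore assume that $k\ge2$ everywhere except in the proof of Corollary \ref{cor2}.

\section{Lines and cubes}
One-dimensional subspaces will be called {\it rays}. Finite-rank self-adjoint operators carry the inner product $\Tr(AB)$ and the corresponding norm. If $X,Y\in\G_k(H)$ have principal angles $\theta_1,\dots,\theta_k$, then there are orthonormal vectors $x_1,\dots,x_k,x'_1,\dots,x'_k$ such that
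\begin{equation}\label{eq-normal}
X={\rm span}(x_1,\dots,x_k),\quad Y={\rm span}(y_1,\dots,y_k),\quad y_i=\cos\theta_i\,x_i+\sin\theta_i\,x'_i.
\end{equation}
We put
$$\delta(X,Y)=\tfrac12\|P_X-P_Y\|^2=k-\Tr(P_XP_Y)=\sum_i\sin^2\theta_i.$$

If $\dim H\ge r+2$, then any two elements of $\G_r(H)$ are joined by a chain in which consecutive elements are ortho-adjacent. Indeed, they are joined by a chain of adjacent elements, and adjacent $X,Y$ are both ortho-adjacent to $(X\cap Y)+a$ for every ray $a\perp X+Y$.

Given $S\in\G_{k-1}(H)$ and a $2$-dimensional $E\subset S^\perp$, the subspaces $S+a$, where $a$ is a ray of $E$, form a {\it line}. We parametrize a line by the Bloch sphere of $E$, i.e. we write its elements as $X_z$, where $z$ is a unit vector of ${\mathbb R}^3$. Then $P_{X_z}$ is an affine function of $z$ and
$$\delta(X_z,X_{z'})=\tfrac14|z-z'|^2.$$
In particular, the ortho-adjacent pairs on the line are the pairs $X_z,X_{-z}$.

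Given $C\in\G_{k-r}(H)$ and $2r$ mutually orthogonal rays $a_1^{\pm},\dots,a_r^{\pm}$ in $C^\perp$, the subspaces
$$X_\varepsilon=C+a_1^{\varepsilon_1}+\dots+a_r^{\varepsilon_r},\qquad\varepsilon\in\{+,-\}^r,$$
form an {\it $r$-cube}. Its edges are ortho-adjacent pairs, and $(X_\varepsilon,X_{-\varepsilon})\in R_r$. A $2$-cube is called a {\it square}.

We will use two known theorems.

\begin{fact}[Gleason \cite{Gleason}]\label{gleason}
Let $g$ be a bounded real function on the rays of a $3$-dimensional complex Hilbert space which has the same sum on all triples of mutually orthogonal rays. Then $g(a)=\Tr(TP_a)$ for some self-adjoint operator $T$.
\end{fact}

\begin{fact}[Geh\'er \cite{Geher}]\label{geher}
If a transformation $f$ of $\G_k(H)$ satisfies $\delta(f(X),f(Y))=\delta(X,Y)$ for all $X,Y$, then $f$ is standard.
\end{fact}

A map $g$ from $\G_k(H)$ to a real inner product space is {\it balanced} if, on every line, $g(X_z)+g(X_{-z})$ does not depend on $z$.

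\begin{lemma}\label{lem-affine}
If $g$ is bounded and balanced, then on every line $g(X_z)$ is an affine function of $z$.
\end{lemma}

\begin{proof}
We may suppose that $g$ is real-valued. Let the line be given by $S$ and $E$, and choose a $3$-dimensional $M$ with $E\subset M\subset S^\perp$. One can pass between any two orthogonal triples of rays in $M$ in finitely many steps, each of which changes only two rays. Such a step does not change the sum of the values $g(S+a)$. So Fact \ref{gleason} applies to $a\mapsto g(S+a)$.
\end{proof}

\begin{lemma}\label{lem-crit}
Let $f$ be a transformation of $\G_k(H)$ and put $u(X)=P_{f(X)}$. Then $f$ is standard if the following conditions hold:
\begin{enumerate}
\item[(a)] $u$ is balanced;
\item[(b)] $u(X_{++})+u(X_{--})=u(X_{+-})+u(X_{-+})$ for every square;
\item[(c)] $\delta(f(X),f(Y))=1$ for all ortho-adjacent $X,Y$.
\end{enumerate}
\end{lemma}

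\begin{proof}
Take $X,Y$ as in \eqref{eq-normal}, and let $E_i={\rm span}(x_i,x'_i)$. For a tuple $z=(z_1,\dots,z_k)$ of unit vectors of ${\mathbb R}^3$, let $X_z$ be the sum of the rays of $E_1,\dots,E_k$ with Bloch vectors $z_1,\dots,z_k$. Both $X$ and $Y$ have this form.

By Lemma \ref{lem-affine}, $u(X_z)$ is affine in each $z_i$. Thus it is a sum of terms indexed by the sets $I\subset\{1,\dots,k\}$, the term with index $I$ being multilinear in the $z_i$ with $i\in I$. Condition (b) says that, for $i\ne j$, the part of $u(X_z)$ which is odd in both $z_i$ and $z_j$ vanishes. Hence the terms with $|I|\ge2$ vanish, and
$$u(X_z)=u_0+\Lambda_1z_1+\dots+\Lambda_kz_k$$
with linear maps $\Lambda_i$. Since $\|u(X_z)\|^2=k$ is constant, its part odd in both $z_i$ and $z_j$ is zero, i.e. $\langle\Lambda_iz_i,\Lambda_jz_j\rangle=0$ for $i\neq j$. By (c), $\|\Lambda_iy\|^2=|y|^2/2$ for all $y\in{\mathbb R}^3$. Therefore
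$$\delta(f(X_z),f(X_{z'}))=\tfrac14\sum_i|z_i-z'_i|^2=\delta(X_z,X_{z'}),$$
and Fact \ref{geher} applies.
\end{proof}

\section{Johnson graphs and an embedding of the Grassmannian}
In this section and the next one, $\dim H=n$ is finite and
$$1\le d\le k,\qquad 2k\le n,\qquad 2d<n.$$
These are exactly the parameters of Theorem \ref{thm1}.

Let $\Omega$ be the set of $k$-element subsets of $\{1,\dots,n\}$. The distance between $A,B\in\Omega$ is $|A\setminus B|$. For $\xi\in{\mathbb R}^\Omega$ and $0\le r\le k$, let $(M_r\xi)(A)$ be the mean value of $\xi$ on the sets at distance $r$ from $A$. We need the basic properties of the Johnson scheme (see \cite{Delsarte} or \cite[Chapter 6]{GM}).

\begin{fact}\label{johnson}
There is an orthogonal decomposition ${\mathbb R}^\Omega=V_0\oplus\dots\oplus V_k$, where $V_0$ consists of the constants, such that $M_r$ acts on $V_i$ as a scalar $\phi_i(r)$. We have
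$$1=\phi_0(1)>\phi_1(1)>\dots>\phi_k(1),\qquad \phi_1(r)=1-\frac{rn}{k(n-k)}.$$
The orthogonal projection onto $V_i$ has the $(A,B)$-entry $\phi_i(|A\setminus B|)\dim V_i/|\Omega|$.
\end{fact}

\begin{lemma}\label{lem-conn}
Let $1\le r\le k$ and $2r<n$. For any $A,B\in\Omega$ at distance $1$, there is a set at distance $r$ from both. Consequently, $\phi_i(r)<1$ for all $i\ge1$.
\end{lemma}

\begin{proof}
We have $r\le n-k-1$, so we can take $k-r$ elements of $A\cap B$ and $r$ elements outside $A\cup B$. It follows that the distance-$r$ graph on $\Omega$ is connected. Hence $1$ is a simple eigenvalue of $M_r$, and it is the largest one.
\end{proof}

Let $\lambda$ be the least eigenvalue of $M_d$ and let $V$ be its eigenspace. Since $M_d$ is non-zero and has zero trace, $\lambda<0$. The space $V$ may be the sum of several $V_i$; we will not need to know which ones.

\begin{lemma}\label{lem-swap}
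Suppose that $\xi\in V$ vanishes on all sets containing both or neither of $1,2$. Then
$$\xi(T\cup\{1\})+\xi(T\cup\{2\})=0$$
for every $(k-1)$-element set $T\subset\{3,\dots,n\}$.
\end{lemma}

\begin{proof}
Denote the left-hand side by $y(T)$. Let $w_+$ and $w_-$ be the functions on $\Omega$ which vanish on the sets containing both or neither of $1,2$ and satisfy
$$w_\pm(T\cup\{1\})=y(T),\qquad w_\pm(T\cup\{2\})=\pm y(T).$$
The function $w_+$ is the sum of $\xi$ and its image under the transposition $(1\,2)$, so $w_+\in V$. Below, $T,T'$ are $(k-1)$-element subsets of $\{3,\dots,n\}$. Put
$$(N_ry)(T)=\sum_{|T\setminus T'|=r}y(T'),$$
and let $v$ be the number of elements of $\Omega$ at distance $d$ from a given one. The equation $M_dw_+=\lambda w_+$ at $T\cup\{1\}$ reads
\begin{equation}\label{eq-N0}
(N_d+N_{d-1})y=v\lambda y.
\end{equation}
At the sets $B$ and $C\cup\{1,2\}$, where $B,C\subset\{3,\dots,n\}$, $|B|=k$ and $|C|=k-2$, it gives
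$$\sum_{|T'\cap B|=k-d}y(T')=0,\qquad\sum_{|T'\cap C|=k-d-1}y(T')=0.$$
Sum the first equation over all $B\supset T$ and the second over all $C\subset T$. A set $T'$ with $|T\setminus T'|=d-1$ is counted $n-k-d$ times in the first sum and $k-d$ times in the second. A set with $|T\setminus T'|=d$ is counted $d$ times in each, and no other set occurs. Thus
\begin{equation}\label{eq-N1}
(n-k-d)N_{d-1}y+dN_dy=0,\qquad(k-d)N_{d-1}y+dN_dy=0.
\end{equation}
If $n>2k$, then $N_{d-1}y=N_dy=0$, and $y=0$ by \eqref{eq-N0}.

Let $n=2k$. Then $\phi_1(d)=1-2d/k$, and \eqref{eq-N0}, \eqref{eq-N1} give
$$\phi_1(d)(N_d-N_{d-1})y=(N_d+N_{d-1})y=v\lambda y.$$
This means that $\phi_1(d)M_dw_-=\lambda w_-$; on the sets containing both or neither of $1,2$, the two sides vanish by antisymmetry. If $y\ne0$, then $w_-$ is a non-constant eigenfunction of $M_d$, and $\lambda=\phi_1(d)\phi_i(d)$ for some $i\ge1$. Both factors lie in $[\lambda,1)$ by Lemma \ref{lem-conn}. Since $\lambda<0$, one of them is negative and the other lies in $(0,1)$. Their product is then greater than $\lambda$, a contradiction.
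\end{proof}

Fix the {\it largest} index $j$ with $\phi_j(d)=\lambda$. Then $j\ge1$, and we put
$$c=1-\phi_j(1)>0.$$
For an orthonormal basis $e_1,\dots,e_n$ of $H$ and $A\in\Omega$, let $X_A$ be the span of the $e_i$ with $i\in A$. These subspaces form an {\it orthogonal apartment}.

\begin{lemma}\label{lem-F}
There is a continuous map $F$ from $\G_k(H)$ to a Euclidean space such that
\begin{equation}\label{eq-F}
\langle F(X),F(Y)\rangle=\sum_{I\subset\{1,\dots,k\}}\phi_j(|I|)\prod_{i\in I}\sin^2\theta_i\prod_{i\notin I}\cos^2\theta_i,
\end{equation}
where $\theta_1,\dots,\theta_k$ are the principal angles between $X$ and $Y$.
\end{lemma}

\begin{proof}
Let $W$ be the space of self-adjoint operators on $\wedge^kH$, and let $p(X)\in W$ be the projection onto the ray $\wedge^kX$. An operator $L$ on $H$ acts on $\wedge^kH$ as the derivation
$$\widehat L(h_1\wedge\dots\wedge h_k)=\sum_ih_1\wedge\dots\wedge Lh_i\wedge\dots\wedge h_k.$$
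For $Z\in W$ put $\Delta(Z)=\sum_L\widehat LZ\widehat L^*$, where $L$ runs over a Hilbert--Schmidt orthonormal basis of the space of all operators on $H$. The sum does not depend on this basis. Using the matrix units of an orthonormal basis of $H$, we see that $\Delta$ is self-adjoint and that, in every orthogonal apartment,
$$\Delta(p(X_A))=k\,p(X_A)+\sum_{|A\setminus B|=1}p(X_B).$$
So the isometric embedding $\xi\mapsto\sum_A\xi(A)p(X_A)$ of ${\mathbb R}^\Omega$ in $W$ intertwines $k+k(n-k)M_1$ with $\Delta$. Let $\Pi$ be the spectral projection of $\Delta$ for the eigenvalue $k+k(n-k)\phi_j(1)$. It does not depend on the apartment, and Fact \ref{johnson} gives
$$\Pi p(X_A)=\frac{\dim V_j}{|\Omega|}\sum_B\phi_j(|A\setminus B|)p(X_B).$$
Define $F(X)=(|\Omega|/\dim V_j)^{1/2}\,\Pi p(X)$. Then
$$\langle F(X_A),F(Y)\rangle=\sum_B\phi_j(|A\setminus B|)\langle p(X_B),p(Y)\rangle.$$
Choose a basis of $H$ containing the vectors $x_i,x'_i$ of \eqref{eq-normal}. Expanding $y_1\wedge\dots\wedge y_k$ in this basis gives \eqref{eq-F}.
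\end{proof}

By \eqref{eq-F}, all $F(X)$ are unit vectors,
\begin{equation}\label{eq-edge}
\langle F(X),F(Y)\rangle=\lambda\quad\mbox{if }(X,Y)\in R_d,
\end{equation}
and, uniformly in $X,Y$,
\begin{equation}\label{eq-local}
\tfrac12\|F(X)-F(Y)\|^2=c\,\delta(X,Y)+O(\delta(X,Y)^2).
\end{equation}

\begin{lemma}\label{lem-fibre}
Either $F$ is injective, or $n=2k$ and the fibres of $F$ are precisely the pairs $\{X,X^\perp\}$.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{eq-F} is a convex combination of the numbers $\phi_j(|I|)\le1$. By Lemma \ref{lem-conn}, $\phi_j(r)=1$ is possible only for $r=0$, or for $r=k$ when $n=2k$. Suppose that $F(X)=F(Y)$. If some $\theta_i$ lay strictly between $0$ and $\pi/2$, then two consecutive values of $|I|$ would have positive weight, which is impossible since $k\ge2$. So $X=Y$, or else $n=2k$, $Y=X^\perp$ and $\phi_j(k)=1$. In the latter case $F(Z)=F(Z^\perp)$ for all $Z$.
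\end{proof}

\section{Proof of Theorem \ref{thm1}}
Let $f$ preserve $R_d$, and put $G=F\circ f$.

\subsection{Continuity}

\begin{lemma}\label{lem-G}
The map $G$ is balanced. In every orthogonal apartment, the mean of $\frac12\|G(X)-G(Y)\|^2$ over the ortho-adjacent pairs is at most $c$.
\end{lemma}

\begin{proof}
Fix an apartment, and let $\xi_\alpha\in{\mathbb R}^\Omega$ be the coordinates of $A\mapsto G(X_A)$ in an orthonormal basis. By \eqref{eq-edge},
$$\sum_\alpha\langle M_d\xi_\alpha,\xi_\alpha\rangle=\lambda|\Omega|=\lambda\sum_\alpha\|\xi_\alpha\|^2.$$
Since $\lambda$ is the least eigenvalue of $M_d$, every $\xi_\alpha$ belongs to $V$. The choice of $j$ implies that $V\subset V_0\oplus\dots\oplus V_j$, and hence $\langle M_1\xi_\alpha,\xi_\alpha\rangle\ge\phi_j(1)\|\xi_\alpha\|^2$. Summing over $\alpha$ proves the second assertion.

Now consider two ortho-adjacent pairs on the line given by $S$ and $E$. They correspond to orthonormal bases $e_1,e_2$ and $e'_1,e'_2$ of $E$. Complete both to orthonormal bases of $H$ by the same vectors $e_3,\dots,e_n$, some of which span $S$. Let $\xi_\alpha,\xi'_\alpha\in V$ be the coordinate functions for the two resulting apartments. They agree on the sets containing both or neither of $1,2$. Lemma \ref{lem-swap}, applied to $\xi_\alpha-\xi'_\alpha$, shows that $G$ has the same sum on the two pairs.
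\end{proof}

\begin{lemma}\label{lem-cl}
For every line $\ell$ there is $c_\ell\in[0,2]$ such that
$$\tfrac12\|G(X)-G(Y)\|^2=c_\ell\,\delta(X,Y)\quad\mbox{for all }X,Y\in\ell.$$
The map $G$ is continuous.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem-affine} and \ref{lem-G}, we have $G(X_z)=G_0+\Lambda z$ on $\ell$, with $\Lambda$ linear. Since $\|G_0\pm\Lambda z\|=1$, the number $\|\Lambda z\|^2=1-\|G_0\|^2$ is the same for all unit vectors $z$. We take $c_\ell$ to be twice this number.

For arbitrary $X,Y$ as in \eqref{eq-normal}, replace the vectors $x_i$ by $y_i$ one at a time. Each step takes place on a line, so $\|G(X)-G(Y)\|\le2\sum_i\sin\theta_i$.
\end{proof}

\begin{lemma}\label{lem-lift}
If $n=2k=4d$, then there is a continuous transformation $h$ preserving $R_d$ such that $F\circ h=G$ and $f(X)\in\{h(X),h(X)^\perp\}$ for all $X$. In all other cases $f$ is continuous.
\end{lemma}

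\begin{proof}
By Lemma \ref{lem-fibre} and compactness, $F$ is a homeomorphism or a two-sheeted covering onto its image. The manifold $\G_k(H)$ is simply connected, so there is a continuous transformation $h$ with $F\circ h=G$. If $F$ is injective, then $f=h$.

Otherwise, $n=2k$, $d<k$ and $f(X)\in\{h(X),h(X)^\perp\}$. Put $s(X)=1$ if $f(X)=h(X)$, and $s(X)=-1$ if not. For $(X,Y)\in R_d$, the pair $(h(X),h(Y))$ belongs to $R_d$ if $s(X)s(Y)=1$, and to $R_{k-d}$ if $s(X)s(Y)=-1$. This proves the lemma when $2d=k$.

Let $2d\ne k$. The set $R_d$ is connected, being an orbit of the unitary group. Hence the continuous function $\delta(h(X),h(Y))\in\{d,k-d\}$ is constant on $R_d$, and so is $s(X)s(Y)$. By Lemma \ref{lem-conn}, for any ortho-adjacent $X,X'$ there is $Y$ with $(X,Y),(X',Y)\in R_d$. Thus $s(X)=s(X')$. It follows that $s$ is constant and $f$ is continuous.
\end{proof}

Replacing $f$ by $h$ if $n=2k=4d$, we assume from now on that $f$ is continuous. It remains to show that $f$ is standard. We will verify the conditions of Lemma \ref{lem-crit} for $u(X)=P_{f(X)}$.

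\subsection{Two inequalities}
Consider the following continuous functions on $R_1$:
$$\psi(X,Y)=\tfrac12\|u(X)-u(Y)\|^2,\qquad\chi(X,Y)=\tfrac1{2c}\|G(X)-G(Y)\|^2.$$

\begin{lemma}\label{lem-circle}
On every great circle of a line, the mean of $\psi$ over the pairs $X_z,X_{-z}$ is at most the mean of $\chi$. If equality holds, then $u(X_z)+u(X_{-z})$ is constant on this circle.
\end{lemma}

\begin{proof}
Let $\ell$ be the line. On all these pairs $\chi=c_\ell/c$. Let $z(t)$ be the parametrization of the circle by arc length, and put $\gamma(t)=u(X_{z(t)})$. We have $\delta(X_{z(t)},X_{z(t')})=\sin^2((t-t')/2)$. Lemma \ref{lem-cl}, the uniform continuity of $f$ and \eqref{eq-local} show that
$$\frac{\|\gamma(t)-\gamma(t')\|^2}{(t-t')^2}\longrightarrow\frac{c_\ell}{2c}$$
uniformly as $t-t'\to0$. So $\gamma$ is Lipschitz and $\|\gamma'\|^2=c_\ell/(2c)$ almost everywhere. In terms of the Fourier coefficients $\gamma_m$ of $\gamma$, the mean of $\psi$ is
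$$\frac1{2\pi}\int_0^{2\pi}\tfrac12\|\gamma(t+\pi)-\gamma(t)\|^2\,dt=2\sum_{m\ {\rm odd}}\|\gamma_m\|^2\le2\sum_{m\in{\mathbb Z}}m^2\|\gamma_m\|^2=\frac{c_\ell}{c}.$$
Equality forces $\gamma_m=0$ for $|m|\ge2$, and then $\gamma(t)+\gamma(t+\pi)=2\gamma_0$.
\end{proof}

The next lemma is Enflo's inequality \cite{Enflo}, together with its equality case.

\begin{lemma}\label{lem-cube}
The mean of $\psi$ over the edges of any $d$-cube is at least $1$. If it equals $1$, then condition {\rm(b)} holds for every $2$-dimensional face of this cube.
\end{lemma}

\begin{proof}
Write $u(X_\varepsilon)=\sum_{I\subset\{1,\dots,d\}}u_I\prod_{i\in I}\varepsilon_i$. Since $f$ preserves $R_d$, we have $\frac12\|u(X_\varepsilon)-u(X_{-\varepsilon})\|^2=d$ for all $\varepsilon$. Averaging over $\varepsilon$ gives
$$d=2\sum_{|I|\ {\rm odd}}\|u_I\|^2\le2\sum_I|I|\,\|u_I\|^2.$$
The right-hand side is $d$ times the mean of $\psi$ over the edges. Equality forces $u_I=0$ for $|I|\ge2$.
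\end{proof}

\begin{lemma}\label{lem-equal}
Equality holds in Lemma \ref{lem-circle} for every great circle and in Lemma \ref{lem-cube} for every $d$-cube. In particular, $u$ is balanced.
\end{lemma}

\begin{proof}
The unitary group of $H$ acts transitively on $R_1$. Let $\overline\psi$ and $\overline\chi$ be the integrals of $\psi$ and $\chi$ with respect to the invariant probability measure on $R_1$. This measure is obtained from any probability measure on $R_1$ by averaging its unitary translates. Starting from the edges of a $d$-cube, the antipodal pairs of a great circle, and the ortho-adjacent pairs of an apartment, we get from Lemmas \ref{lem-cube}, \ref{lem-circle} and \ref{lem-G}, respectively,
$$1\le\overline\psi\le\overline\chi\le1.$$
Hence, in each of Lemmas \ref{lem-circle} and \ref{lem-cube}, the difference between the two sides has integral zero over the unitary translates of any given circle or cube. It is a continuous non-negative function on the unitary group, so it vanishes identically. The last assertion follows because any two antipodal pairs of a sphere lie on a great circle.
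\end{proof}

So condition (a) holds.

\subsection{The case $d\ge2$}
Since $d\le k\le n-k$, every square is a face of a $d$-cube. Thus (b) follows from Lemmas \ref{lem-cube} and \ref{lem-equal}.

To prove (c), fix an orthonormal basis. Let $a,b$ be two of its rays, and let $S$ be a sum of $k-1$ of the other rays. By (b), the operator $u(S+a)-u(S+b)$ is unchanged when one ray of $S$ is replaced by another, so it does not depend on $S$. Put $\psi_{ab}=\psi(S+a,S+b)$. Any $d$ disjoint pairs $\{a_i,b_i\}$ of rays of the basis define a $d$-cube in the apartment, and Lemma \ref{lem-equal} gives
$$\psi_{a_1b_1}+\dots+\psi_{a_db_d}=d.$$
Since $n\ge2d+1$, for distinct $a,b,b'$ we can complete both $\{a,b\}$ and $\{a,b'\}$ by the same $d-1$ pairs. Hence $\psi_{ab}=\psi_{ab'}$. So all $\psi_{ab}$ coincide, and they equal $1$. Every ortho-adjacent pair lies in an apartment, which proves (c).

\subsection{The case $d=1$}
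Here (c) is part of the hypothesis, and we have to prove (b).

On a line $\ell$, the subspaces $f(X_z)$ and $f(X_{-z})$ are ortho-adjacent. Therefore
$$u(X_z)+u(X_{-z})=2P_{S'}+P_{E'},$$
where $S'=f(X_z)\cap f(X_{-z})$ and $E'\subset S'^\perp$ is $2$-dimensional. By (a), $S'$ and $E'$ do not depend on $z$, so $f$ maps $\ell$ into the line $\ell'$ which they define. By Lemma \ref{lem-affine}, the corresponding map of Bloch spheres is affine. It preserves antipodal pairs, so it is linear, and hence orthogonal. Thus $f:\ell\to\ell'$ is an isometry of spheres. It is holomorphic or anti-holomorphic according to whether it preserves or reverses orientation. As $f$ is continuous and the space of lines is connected, the same alternative holds for all lines. Composing $f$ with the transformation induced by an anti-unitary operator if necessary (this does not affect (b)), we may suppose that $f$ is holomorphic on every line.

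Consider the usual chart at $X\in\G_k(H)$, formed by the graphs of the operators $X\to X^\perp$. Varying one matrix entry moves the graph along a line. So $f$ is continuous and separately holomorphic, and hence holomorphic by Osgood's lemma.

The tangent space at $X$ is ${\rm Hom}(X,X^\perp)=X^*\otimes X^\perp$. The Hilbert--Schmidt inner product defines the invariant Hermitian metric on $\G_k(H)$, and the corresponding distance is $(\sum_i\theta_i^2)^{1/2}$ (see \cite{Wong}). Every rank-one operator is tangent to a line. Therefore, the differential of $f$ is complex-linear and preserves the norms of rank-one operators. A Hermitian form on a tensor product is determined by its values on decomposable tensors (polarize in each factor), so the differential is unitary. Thus $f$ is a local isometry of a compact connected manifold to itself, and hence a covering. Since $\G_k(H)$ is simply connected, $f$ is an isometry.

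Now take a square. Its opposite vertices are at distance $\pi/\sqrt2$, and so are their images. These images are ortho-adjacent to a common element, so at most two of their principal angles are non-zero. Both must then be $\pi/2$. Hence $\delta=2$ for the images of the two diagonals, while $\delta=1$ for the images of the four sides. For any vectors $q_1,q_2,q_3,q_4$, with $q_5=q_1$, we have
$$\|q_1-q_2+q_3-q_4\|^2=\sum_{i=1}^4\|q_i-q_{i+1}\|^2-\|q_1-q_3\|^2-\|q_2-q_4\|^2.$$
For the values of $u$ around the square, the right-hand side is $8-4-4=0$. This is (b), and Theorem \ref{thm1} is proved.

\section{Proof of Theorem \ref{thm2}}
Put $t=k-d\ge1$. The two possibilities exclude each other, since an isometry preserves orthogonality. Our first lemma is an infinite form of Deza's sunflower theorem \cite{Deza}. As in \cite{Pankov1}, we use cliques to pass to Grassmannians of smaller subspaces.

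\begin{lemma}\label{lem-sun}
Let ${\mathcal X}\subset\G_k(H)$ be an infinite set in which any two distinct elements are in the relation $R_d$. Then all elements of ${\mathcal X}$ contain a common $t$-dimensional subspace.
\end{lemma}

\begin{proof}
Fix $X_0\in{\mathcal X}$. The subspaces $X_0\cap X$, $X\in{\mathcal X}$, are mutually compatible subspaces of $X_0$, so there are finitely many of them. Hence there are $S\in\G_t(H)$ and distinct $X_1,X_2,\ldots\in{\mathcal X}$ with $X_0\cap X_i=S$. The subspaces $X_i\cap S^\perp$ are mutually orthogonal. Any $Y\in{\mathcal X}$ is compatible with all of them and is finite-dimensional, so it is orthogonal to $X_i\cap S^\perp$ for all large $i$. For such $i$ we get $\Tr(P_YP_S)=\Tr(P_YP_{X_i})=t$, i.e. $S\subset Y$.
\end{proof}

For $S\in\G_t(H)$ and orthogonal $d$-dimensional subspaces $B,B'\subset S^\perp$, put
$$\sigma(S)=f(S+B)\cap f(S+B').$$
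This does not depend on $B,B'$. Indeed, given two such pairs, choose mutually orthogonal $d$-dimensional $B_1,B_2,\ldots\subset S^\perp$ which are orthogonal to both pairs. By Lemma \ref{lem-sun}, both intersections equal $f(S+B_1)\cap f(S+B_2)$. So $\sigma$ is a transformation of $\G_t(H)$ such that
$$\sigma(S)\subset f(X)\;\mbox{ if }S\subset X,\qquad\sigma(X\cap Y)=f(X)\cap f(Y)\;\mbox{ if }(X,Y)\in R_d.$$

\begin{lemma}\label{lem-tau}
For every $Q\in\G_{t-1}(H)$ there are a subspace $\tau(Q)$, a number $m(Q)\in\{0,1\}$, and $m(Q)$-dimensional subspaces $\beta_Q(a)$ indexed by the rays $a\subset Q^\perp$, such that
$$\sigma(Q+a)=\tau(Q)\oplus\beta_Q(a),\qquad\beta_Q(a)\perp\beta_Q(b)\;\mbox{ if }a\perp b.$$
If $m(Q)=1$, then for all mutually orthogonal rays $a_1,\dots,a_{d+1}\subset Q^\perp$ we have
\begin{equation}\label{eq-sum}
f(Q+a_1+\dots+a_{d+1})=\tau(Q)\oplus\beta_Q(a_1)\oplus\dots\oplus\beta_Q(a_{d+1}).
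\end{equation}
All the direct sums here are orthogonal.
\end{lemma}

\begin{proof}
Let $a_1,a_2,a_3$ be mutually orthogonal rays in $Q^\perp$. Choose mutually orthogonal $(d-1)$-dimensional subspaces $C_1,C_2,C_3$ orthogonal to $Q+a_1+a_2+a_3$. Any two of the subspaces
$$X_1=Q+a_2+a_3+C_1,\quad X_2=Q+a_1+a_3+C_2,\quad X_3=Q+a_1+a_2+C_3$$
are in the relation $R_d$. So their images are mutually compatible, and $\sigma(Q+a_1)=f(X_2)\cap f(X_3)$, with similar formulas for $a_2$ and $a_3$. It follows that the three subspaces $\sigma(Q+a_i)$ are mutually compatible and that any two of them meet in $f(X_1)\cap f(X_2)\cap f(X_3)$.

Thus, for $a\perp b$, the intersection $\sigma(Q+a)\cap\sigma(Q+b)$ is unchanged when one of $a,b$ is replaced by a ray of $Q^\perp$ orthogonal to both. Such replacements connect any two orthogonal pairs, through a third pair orthogonal to both of them. Denote the common intersection by $\tau(Q)$. Put $\beta_Q(a)=\sigma(Q+a)\cap\tau(Q)^\perp$ and $m(Q)=t-\dim\tau(Q)$. Compatibility gives $\beta_Q(a)\perp\beta_Q(b)$ for $a\perp b$.

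The right-hand side of \eqref{eq-sum} is always contained in the left-hand side, and its dimension is $t+d\,m(Q)$. Since $k=t+d$, we get $m(Q)\le1$, and \eqref{eq-sum} holds if $m(Q)=1$.
\end{proof}

\begin{lemma}\label{lem-m}
The function $m$ is constant.
\end{lemma}

\begin{proof}
This is trivial for $t=1$. If $t>1$ and $m$ is not constant, then there are ortho-adjacent $Q=Q_0+b$ and $Q'=Q_0+b'$ with $m(Q)=1$ and $m(Q')=0$. Here $Q_0,b,b'$ are mutually orthogonal. For every ray $a\perp Q+Q'$, the equality $m(Q')=0$ gives
$$\sigma(Q_0+a+b')=\sigma(Q_0+b+b')=\tau(Q)\oplus\beta_Q(b'),$$
while $\sigma(Q_0+a+b)=\tau(Q)\oplus\beta_Q(a)$. Therefore
$$\tau(Q_0+a)=\tau(Q),\qquad\beta_{Q_0+a}(b)=\beta_Q(a).$$
Take orthogonal rays $a,a'\perp Q+Q'$. Then $\sigma(Q_0+a+a')=\tau(Q)\oplus e$, where
$$e=\beta_{Q_0+a}(a')=\beta_{Q_0+a'}(a)$$
is a ray. As $b$ is orthogonal to $a'$ and $a$, the ray $e$ is orthogonal to $\beta_Q(a)$ and $\beta_Q(a')$.

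On the other hand, choose mutually orthogonal $(d-1)$-dimensional subspaces $C,C'$ orthogonal to $Q+a+a'$. By \eqref{eq-sum},
$$e\subset f(Q+a+a'+C)\cap f(Q+a+a'+C')=\tau(Q)\oplus\beta_Q(a)\oplus\beta_Q(a').$$
This is impossible, since $e$ is orthogonal to each summand.
\end{proof}

If $m=0$, then $\sigma$ has the same value on any two adjacent elements of $\G_t(H)$. So $\sigma$ is constant, and its value is contained in every $f(X)$. This is possibility (2).

Let $m=1$. The elements of any line or square contain a common $(k-2)$-dimensional subspace, and hence a common $Q\in\G_{t-1}(H)$, because $t-1\le k-2$. For $u(X)=P_{f(X)}$, formula \eqref{eq-sum} reads
$$u(Q+a_1+\dots+a_{d+1})=P_{\tau(Q)}+P_{\beta_Q(a_1)}+\dots+P_{\beta_Q(a_{d+1})}.$$
This gives conditions (b) and (c) of Lemma \ref{lem-crit} at once. Keeping $a_3,\dots,a_{d+1}$ fixed, we also see that $P_{\beta_Q(a_1)}+P_{\beta_Q(a_2)}$ depends only on the subspace $a_1+a_2$. This gives (a). Hence $f$ is standard, which is possibility (1).

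\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor1}]
The second assertion follows from Theorems \ref{thm1} and \ref{thm2}, since possibility (2) of Theorem \ref{thm2} is excluded for an orthogonality preserving transformation.

Suppose that $f$ preserves orthogonality and adjacency. Then it preserves $R_1$, as observed in \cite{Pankov1}. We recall the reason. An ortho-adjacent pair $X_0,X_1$ extends to a chain $X_0,X_1,\dots,X_k$ of successively adjacent elements with $X_k\perp X_0$. Then $f(X_1)\cap f(X_k)\ne0$, so $f(X_1)$ contains a ray orthogonal to $f(X_0)$. Being adjacent, $f(X_0)$ and $f(X_1)$ are therefore ortho-adjacent.

Only the case $\dim H=2k=4$ remains. Here $f(X)\in\{U(X),U(X)^\perp\}$ by Theorem \ref{thm1}(3). If $X,Y$ are adjacent but not ortho-adjacent, then $U(X)^\perp\cap U(Y)=0$ and $U(X)\cap U(Y)^\perp=0$. So the same alternative holds for $X$ and $Y$. Such pairs connect any two elements of a line, and hence any two elements of $\G_2(H)$.
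\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The condition is clearly necessary. Suppose that it holds. For a finite set $\Phi$ of at least three indices, put
$$H_\Phi=\bigoplus_{i\in\Phi}X_i,\qquad K_\Phi=\bigoplus_{i\in\Phi}f(X_i).$$
If $X\subset H_\Phi$, then $f(X)$ is orthogonal to all $f(X_i)$ with $i\notin\Phi$, so $f(X)\subset K_\Phi$. By Theorem \ref{thm1}(1), the restriction of $f$ to $\G_k(H_\Phi)$ is induced by a unitary or anti-unitary operator $U_\Phi:H_\Phi\to K_\Phi$. This operator is unique up to a scalar of modulus one, since it is determined on rays.

Fix $\Phi_0$, and normalize the operators $U_\Phi$ with $\Phi\supset\Phi_0$ so that they extend $U_{\Phi_0}$. They agree with each other and define a unitary or anti-unitary operator $U:H\to K$. We have $f(Y)=U(Y)$ for all $k$-dimensional subspaces $Y$ of the dense linear subspace $H_0=\bigcup H_\Phi$.

Let $X\in\G_k(H)$. Since $X^\perp$ is closed and has finite codimension, $H_0\cap X^\perp$ is dense in $X^\perp$. It is the union of its $k$-dimensional subspaces $Y$, and $f(X)\perp U(Y)$ for each of them. Therefore, $f(X)\subset K$ is orthogonal to $U(X^\perp)$, and $f(X)=U(X)$.
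\end{proof}

\end{document}
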